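\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\vs}{\vspace{0.2cm}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}

\title{Singularities of the fully fractional heat equation at and above the Sobolev exponent}
\author{Claude}
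\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite time blow-up for $(\partial_t-\Delta)^s u=|u|^{p-1}u$ in $\R^d$, where $0<s<1$, $d>2s$ and $p\ge p_S=\frac{d+2s}{d-2s}$. For $p=p_S$ the behavior changes at $d=4+2s$. Above this dimension every blow-up is of type I and has a constant profile, with no assumption on sign, symmetry or energy. Below it type II blow-up occurs, and it does so at the threshold amplitude of every sufficiently concentrated, radially decreasing bump placed on a negative background. For each $p>p_S$ there is a positive solution whose singularity does not have a constant profile. Apart from the single case $(d,s,p)=(5,\frac12,\frac32)$, this decides when the Giga--Kohn description of singularities holds for $p\ge p_S$. The proofs combine the fractional Giga--Kohn monotonicity formula with a second monotone quantity, and use neither gluing nor a classification of steady states.
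\end{abstract}

\maketitle

\section{Introduction}

A monotonicity formula reduces the study of a singularity to that of self-similar solutions, provided that the rescalings around the singularity are compact. For the equation $\partial_tu-\Delta u=|u|^{p-1}u$ with $p$ below the Sobolev exponent, this program was carried out by Giga and Kohn \cite{GK85,GK87,GK89} and by Giga, Matsui and Sasayama \cite{GMS}: every blow-up has the rate and the profile of the solution that is constant in space.

\vs

At the Sobolev exponent compactness may fail, because steady states can concentrate at a scale much smaller than the parabolic one. Filippas, Herrero and Vel\'azquez \cite{FHV} predicted that such bubbles produce faster, or type II, blow-up in dimensions three to six. Examples were later constructed, one dimension at a time, in \cite{Sch,dPMW,dPMWZZ,Har6}. In dimension at least seven, type II blow-up was excluded near the ground state by Collot, Merle and Rapha\"el \cite{CMR}, and for all nonnegative solutions by Wang and Wei \cite{WW}. Partial results for solutions that change sign are given by Kim and Merle \cite{KM}.

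\vs

We consider these questions for the fully fractional equation
\begin{equation}\label{eq}
(\partial_t-\Delta)^su=|u|^{p-1}u\quad\text{in }\R^d\times(0,T),\qquad 0<s<1,
\end{equation}
where $u$ is prescribed for $t\le0$. Its blow-up theory was initiated by Ferreira and de Pablo \cite{FdP}. The equation has the flat solutions $\pm\kappa(T-t)^{-\beta}$, where
\[
\beta:=\frac{s}{p-1},\qquad \kappa^{p-1}:=\frac{\Gamma(\beta+s)}{\Gamma(\beta)} .
\]
We say that a solution blowing up at time $T$ \emph{follows the Giga--Kohn description} if it is of type I, that is,
\begin{equation}\label{typeI}
\limsup_{t\to T}\,(T-t)^\beta\|u(\cdot,t)\|_{L^\infty(\R^d)}<\infty,
\end{equation}
and if at every blow-up point $b$
\begin{equation}\label{profile}
\lim_{t\to T}\,(T-t)^\beta u(b+y\sqrt{T-t},t)=\pm\kappa\quad\text{locally uniformly in }y\in\R^d .
\end{equation}
The blow-up is of type II if \eqref{typeI} fails.

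Bustamante \cite{Bus} found the analogue of the Giga--Kohn monotonicity formula for \eqref{eq}, by means of the extension of \cite{NS,ST}, and proposed it as a tool for the analysis of singularities. For $p\le p_S:=\frac{d+2s}{d-2s}$, Sire, Wei, Wu and Ye \cite{SWWY} classified the self-similar solutions, and the ancient solutions with a nondegenerate singularity, under the assumption of a type I bound. Guo, Ouyang and Xie \cite{GOX} proved the Liouville theorem for nonnegative entire solutions when $p<p_S$. For $s=\frac12$ and $p$ above the Joseph--Lundgren exponent, blow-up that is not self-similar was constructed by Harada \cite{HarB}. We are not aware of a result for general $s$ that either proves or disproves \eqref{typeI} or \eqref{profile} when $p\ge p_S$.

\vs

In this article we treat the range $d>2s$, $p\geq p_S$. We prove the following, see Theorem \ref{main}.
\begin{enumerate}[label=(\alph*)]
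\item If $p=p_S$ and $d<4+2s$, type II blow-up occurs. More precisely, add any sufficiently concentrated, radially decreasing bump to the data of a negative flat solution, and increase its amplitude. At the first amplitude for which the solution fails to survive a given time, it blows up at a single point by bubbling.
\item If $p=p_S$ and $d>4+2s$, every solution that blows up follows the Giga--Kohn description, and its critical norm tends to infinity. The data need only be bounded.
\item If $p>p_S$, there is a positive solution for which \eqref{profile} fails.
\end{enumerate}
Thus, at the Sobolev exponent, type II blow-up occurs for $d\le4$ and does not occur for $d\geq6$. In dimension five it occurs for $s>\frac12$ and not for $s<\frac12$. The one remaining case, $d=5$ and $s=\frac12$, is not decided here.

\vs

Parts (a) and (b) come from one identity. Let $U(X,t)$ be the extension of $u$ to the half-space, $\mu$ the natural weighted measure, $de$ the energy density and $\Lambda$ the generator of scaling. For $p=p_S$, and up to cut-off errors, the quantity
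\[
I(t):=\int|X|^2\,de-2\beta\int U^2d\mu\qquad\text{satisfies}\qquad I'(t)=-\int|X|^2(\partial_tU)^2d\mu .
\]
On nearly stationary configurations $I$ is close to $\int(\Lambda U)^2d\mu$. It therefore measures the squared size of a cluster of bubbles, whatever their number, signs and shapes.

The condition $d>4+2s$ means $\beta>1$. In that case $I$ is almost conserved near a singular point. Since it is small just before the blow-up time, it was small all along, and no cluster can be present. When $\beta<1$ we apply the identity to the difference between $U$ and a negative solution. A new term then appears, which controls the integral of $u_+^p$. The monotonicity formula bounds all other terms by a higher power of this integral, and an iteration shows that $u_+$ must disappear in finite time. A solution at the threshold can only achieve this by blowing up.

\vs

Several ideas are borrowed. Waldron \cite{Wal} combined a weighted energy identity with decay estimates on necks to exclude finite time singularities of the four-dimensional Yang--Mills flow, and our proof of (b) follows this strategy. Blow-up limits with defect measures were used in \cite{WW}. The Hermite expansion behind Lemma \ref{liouville} is due to \cite{SWWY}; we need their theorem for profiles that are not known to be bounded. Threshold solutions go back to Ni, Sacks and Tavantzis \cite{NST}, and the proof of (c) adapts the $\eps$-regularity argument of Chou, Du and Zheng \cite{CDZ}. The proof of (a) uses a potential estimate in the spirit of Adams \cite{Ad} and De Giorgi's iteration. Unlike the constructions cited above, it involves no approximate solution and no linearization around a bubble, and it covers all dimensions at once. It does not give the precise blow-up rate.

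\vs

\textbf{Organization of the article.} Section \ref{s2} sets up the extension problem and derives the two monotone quantities. Section \ref{s3} contains regularity criteria and describes the blow-up limits. We exclude bubbling for $d>4+2s$ in Section \ref{s4}, and prove the extinction of the positive part for $d<4+2s$ in Section \ref{s5}. The main theorem is stated and proved in Section \ref{s6}. Three auxiliary lemmas are proved in the Appendix.

\section{The extension problem and two monotone quantities}\label{s2}

Throughout, $0<s<1$, $d>2s$ and $p\ge p_S$. We write $X=(x_0,x)\in\R^{d+1}_+$, identify $\R^d$ with $\{x_0=0\}$, and set
\[
a:=1-2s,\qquad N:=d+2-2s,\qquad \eta_s:=\frac{2\Gamma(1-s)}{4^s\Gamma(s)},\qquad d\mu:=\frac{x_0^a\,dX}{\eta_s},\qquad \cL:=\Delta_X+\frac a{x_0}\partial_{x_0}.
\]
The measure $\mu$ is homogeneous of degree $N$. Capital letters denote functions on the half-space, and the corresponding small letters denote their traces. A ball $B_\rho(b)$, $b\in\R^d$, is taken in $\overline{\R^{d+1}_+}$ or in $\R^d$ according to the measure of integration. Sobolev spaces on the half-space refer to $\mu$. We also put
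\[
f(u):=|u|^{p-1}u,\qquad F(u):=\frac{|u|^{p+1}}{p+1},\qquad r:=|X|,\qquad\Lambda:=X\cdot\nabla+2\beta,\qquad \nu:=\frac{N-2}2-2\beta .
\]
Note that $\nu=0$ if $p=p_S$, and $\nu>0$ if $p>p_S$.

\subsection{Solutions and their extensions.}
For a function $g$ on $\R^d\times\R$ let
\[
\cP g(X,t):=\int_0^\infty\!\!\int_{\R^d}\cG(X-y,\sigma)\,g(y,t-\sigma)\,dy\,d\sigma,\qquad \cG(X,\sigma):=\frac{e^{-|X|^2/4\sigma}}{(4\pi)^{d/2}\Gamma(s)\,\sigma^{N/2}} .
\]
We have $\int\cG(X,\sigma)\,d\mu=1$ and $\int_{\R^d}\cG(x,\sigma)\,dx=\sigma^{s-1}/\Gamma(s)$, and the trace of $\cP g$ is $(\partial_t-\Delta)^{-s}g$. We use the mild solutions of \cite{FdP}, in which the memory enters through $h=(\partial_t-\Delta)^su$ on $\{t\le0\}$.

\begin{Definition}\label{defsol}
Let $h\in L^\infty(\R^d\times(-\infty,0])$ satisfy $\int_{-\infty}^0|t|^{s-1}\|h(\cdot,t)\|_\infty dt<\infty$. A solution of \eqref{eq} on $(0,T)$ with data $h$ is a function $u$, bounded on $\{t\le T'\}$ for every $T'<T$, which is the trace of
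\begin{equation}\label{duh}
U=U^0+\cP\big(f(u)\one_{t>0}\big),\qquad U^0:=\cP(h\one_{t\le0}).
\end{equation}
A point $b\in\R^d$ is a blow-up point if $u$ is unbounded in every neighborhood of $(b,T)$.
\end{Definition}

Picard iteration gives a unique maximal solution, which is unbounded if its existence time is finite. On compact subintervals it depends continuously on $u^0\in L^\infty$, so the existence time is lower semicontinuous. Since $f$ is increasing, $u$ depends monotonically on $h$, and it is radially nonincreasing in $x$ if $h$ is. The origin of time can be moved to any point of $(0,T)$ by absorbing $f(u)$ into $h$. The flat solution and its extension are denoted by
\[
u_\flat:=\kappa(-t)^{-\beta},\qquad U_\flat:=\cP f(u_\flat)\qquad(t<0).
\]

\begin{Lemma}\label{reg}
Let $u$ be a solution on $(0,T)$ and $0<t_1<t_2<T$.
\begin{enumerate}[label=$($\alph*$)$]
\item In $\R^{d+1}_+\times[t_1,t_2]$ the function $U$ is smooth, $U_t=\cL U$, and $U$, $U_t$, $\nabla_xU$, $x_0^a\partial_{x_0}U$ are bounded. Moreover $U\to u$ and $-\eta_s^{-1}x_0^a\partial_{x_0}U\to f(u)$ uniformly as $x_0\to0$.
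\item If $t_2\le K$, and if $|u|\le K$ and $t^{1/2}|\nabla u^0|+t|u^0_t|\le K'$ for $0<t\le t_2$, then $t^{1/2}|\nabla u|+t|u_t|\le C(K)(1+K')$ for these times. If $\nabla u^0$ is bounded up to $t=0$, so is $\nabla u$.
\end{enumerate}
\end{Lemma}

The proof is given in the Appendix. If $V$ has the regularity in (a), solves $V_t=\cL V$ and has boundary flux $g$ in place of $f(u)$, then for every Lipschitz $\Psi(X,t)$ with bounded support
\begin{equation}\label{L2}
\frac12\frac d{dt}\int\Psi^2V^2d\mu+\int|\nabla(\Psi V)|^2d\mu=\int\big(|\nabla\Psi|^2+\Psi\Psi_t\big)V^2d\mu+\int_{\R^d}\Psi^2gv\,dx .
\end{equation}

We need the energy identities for the difference $V=U-\Phi$ of two extended solutions, where $\Phi=0$ is allowed. Set
\[
F_\phi:=F(u)-F(\phi)-f(\phi)v,\qquad n:=f(u)-f(\phi)-f'(\phi)v,\qquad de:=\tfrac12|\nabla V|^2d\mu-F_\phi\,dx .
\]

\begin{Lemma}\label{ident}
Let $\psi=\psi(r,t)$ be smooth in $(X,t)$, with compact support or Gaussian decay in $X$. Then
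\begin{align}
\frac d{dt}\int\psi\,de&=\int\psi_t\,de-\int\big(\psi V_t^2+\psi_rV_rV_t\big)d\mu-\int\psi\,n\,\phi_t\,dx,\label{E}\\
\int\psi V_t\Lambda V\,d\mu&=\int(r\psi_r+2\nu\psi)\,de-\int\psi_rV_r\Lambda V\,d\mu-\int\psi\,n\,\Lambda\phi\,dx,\label{P}\\
\int\psi V\Lambda V\,d\mu&=-\int\big((1+\nu)\psi+\tfrac12r\psi_r\big)V^2d\mu.\label{Q}
\end{align}
\end{Lemma}

\begin{proof}
The flux of $V$ is $g=f(u)-f(\phi)$. For any derivative $\partial$ in $(x,t)$ we have $\partial F_\phi=g\,\partial v+n\,\partial\phi$, and $(p+1)F_\phi=gv+n\phi$ by homogeneity. Since $2\beta(p+1)=d-2\nu$, it follows that
\[
g\Lambda v=\operatorname{div}(xF_\phi)-2\nu F_\phi-n\Lambda\phi,\qquad
x_0^a\nabla V\cdot\nabla\Lambda V=\tfrac12\operatorname{div}\big(x_0^a|\nabla V|^2X\big)-\nu x_0^a|\nabla V|^2 .
\]
Multiply $V_t=\cL V$ by $\psi V_t$ or by $\psi\Lambda V$, and integrate over $\{x_0>\delta\}$ and over a time interval. As $\delta\to0$, the flux converges uniformly, $V_t$ and $\nabla_xV$ converge weakly-$*$ to $v_t$ and $\nabla v$, and $x_0\partial_{x_0}V$ and $x_0^{1+a}|\nabla V|^2$ tend to zero, all by Lemma \ref{reg}. This gives \eqref{E} and \eqref{P}. Identity \eqref{Q} is an integration by parts.
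\end{proof}

\subsection{The monotonicity formula.}
Let $u$ be a solution on $(0,T)$ with $T<\infty$; we do not require $T$ to be maximal. For $z=(b,\theta)\in\R^d\times(0,T]$ and $0<\sigma<\theta$, introduce
\[
W(Y,\tau):=\sigma^\beta U(b+\sqrt\sigma\,Y,\theta-\sigma),\qquad\tau:=-\log\sigma,\qquad G(Y):=e^{-|Y|^2/4}.
\]
Then $W_\tau=\cL W-\frac12Y\cdot\nabla W-\beta W$, with flux $f(w)$. Define
\[
\cA:=\int|\nabla W|^2G\,d\mu,\quad\cB:=\int|w|^{p+1}G\,dy,\quad\cH:=\int W^2G\,d\mu,\quad\cD:=\int W_\tau^2G\,d\mu,
\]
and
\[
\cJ_z(\sigma):=\frac12\cA-\frac1{p+1}\cB+\frac\beta2\cH .
\]
Up to a constant factor this is the functional of \cite{Bus}. We verify its monotonicity in our class of solutions, which is larger than the class considered there.

\begin{Proposition}\label{mono}
We have $\sigma\cJ_z'(\sigma)=\cD\ge0$.
\end{Proposition}

\begin{proof}
Take $b=0$, $\Phi=0$, $\sigma=\theta-t$ and $\psi=e^{-r^2/4\sigma}$. Then $\sigma^\nu\cJ_z=\int\psi\,de+\frac\beta{2\sigma}\int\psi U^2d\mu$ and $\psi_t=r\psi_r/2\sigma$. By \eqref{E},
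\[
\frac d{dt}(\sigma^\nu\cJ_z)=\int\psi\Big(-U_t^2+\frac{U_t\Lambda U}{2\sigma}+\frac\beta{2\sigma^2}\Big(1-\frac{r^2}{4\sigma}\Big)U^2\Big)d\mu+\frac1{2\sigma}\int r\psi_r\,de .
\]
Eliminate the last term by \eqref{P}, write $rU_r=\Lambda U-2\beta U$, and use \eqref{Q}. The right-hand side becomes $-\int\psi\,(U_t-\Lambda U/2\sigma)^2d\mu-\nu\sigma^{\nu-1}\cJ_z$. Since $W_\tau=\sigma^{\beta+1}(U_t-\Lambda U/2\sigma)$, this is the claim.
\end{proof}

\begin{Lemma}\label{bounds}
We have $0\le\cH\le C\cJ_z$ and $\cA+\cB\le C(\cJ_z+\sqrt{\cJ_z\cD})$. Moreover, for $L>0$,
\begin{equation}\label{AB}
\int_{\sigma/2}^\sigma(\cA+\cB)^2\frac{d\sigma'}{\sigma'}\le C\cJ_z(\sigma)^2,\qquad
L\,\cJ_z(e^{-L}\sigma)\le\int_{e^{-L}\sigma}^\sigma\cB\,\frac{d\sigma'}{\sigma'}+C\cJ_z(\sigma).
\end{equation}
\end{Lemma}

\begin{proof}
Testing the equation for $W$ with $WG$ gives
\begin{equation}\label{Hdot}
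\frac{d\cH}{d\tau}=(p-1)(\cA+\beta\cH)-2(p+1)\cJ_z=\frac{2(p-1)}{p+1}\cB-4\cJ_z .
\end{equation}
If $s\cH>2(p+1)\cJ_z$ at some $\tau$, then $\cH$ grows exponentially afterwards, because $\cJ_z$ is nonincreasing in $\tau$. For $\theta<T$ this is impossible, since $\cH=O(\sigma^{2\beta})$. Hence $s\cH\le2(p+1)\cJ_z$, and the case $\theta=T$ follows by continuity. The bound on $\cA+\cB$ follows from \eqref{Hdot} and $|d\cH/d\tau|\le2\sqrt{\cH\cD}$. It implies the first inequality in \eqref{AB}, because $\int_0^\sigma\cD\,d\sigma'/\sigma'\le\cJ_z(\sigma)$. For the second, integrate the last expression in \eqref{Hdot}.
\end{proof}

By Lemma \ref{reg}, after moving the origin of time we may and do assume that
\begin{equation}\label{M}
\cJ_z(\sigma)\le M\quad\text{for all }z\text{ and }\sigma ,
\end{equation}
where we set $\cJ_z(\sigma):=\cJ_z(\theta^-)$ for $\sigma\ge\theta$. Constants may depend on $M$. Lemma \ref{reg} also shows that, for fixed $t_*\in(0,T)$, the function $z\mapsto\cJ_z(\theta-t_*)$ is uniformly continuous where $\theta-t_*$ is bounded below. The \emph{density} at $b$ is $\Theta(b):=\cJ_{(b,T)}(0^+)$.

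\subsection{The second moment at the Sobolev exponent.}
Let $p=p_S$, so that $4\beta=d-2s=N-2$ and $\frac12-\frac1{p+1}=\frac sd$. For $\Psi\in H^1$ with bounded support we have the Sobolev and Hardy inequalities
\begin{equation}\label{sob}
S\|\psi\|_{L^{p+1}(\R^d)}^2\le\int|\nabla\Psi|^2d\mu,\qquad4\beta^2\int\frac{\Psi^2}{r^2}d\mu\le\int|\nabla\Psi|^2d\mu,
\end{equation}
where $S=(4\pi)^s\frac{\Gamma(d/2+s)}{\Gamma(d/2-s)}\big(\frac{\Gamma(d/2)}{\Gamma(d)}\big)^{2s/d}$, see \cite{Lieb,CS}. The trace map from $H^1$ to $L^2$ is locally compact. Summing the resulting interpolation inequality over dyadic annuli gives, for every $\eps>0$,
\begin{equation}\label{trace}
\int\frac{\psi^2}{|x|^{2s}}dx\le\eps\int|\nabla\Psi|^2d\mu+C_\eps\int\frac{\Psi^2}{r^2}d\mu,\qquad\text{hence}\qquad\int\frac{\psi^2}{|x|^{2s}}dx\le C_H\int|\nabla\Psi|^2d\mu .
\end{equation}
If $\rho^2\le t_1\le T-\rho^2$, then Lemma \ref{bounds} with center $(b,t_1+\rho^2)$ and Hardy's inequality give
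\begin{equation}\label{morrey}
\int_{t_1-\rho^2}^{t_1}\int_{B_\rho(b)}\Big(|\nabla U|^2+\frac{U^2}{|X-b|^2}\Big)d\mu\,dt\le CM\rho^2 .
\end{equation}

\begin{Lemma}\label{moment}
Let $p=p_S$, let $\chi(r,t)$ be a cut-off function, Lipschitz in $t$, and define
\[
I(t):=\int r^2\chi\,de-2\beta\int\chi V^2d\mu .
\]
Then
\begin{equation}\label{Idot}
I'=-\int r^2\chi V_t^2d\mu+\int\chi\,n\,\big(2\Lambda\phi-|x|^2\phi_t\big)dx+\cR,
\end{equation}
where $\cR=\int(r^2\chi_t-2r\chi_r)\,de+\int(2\chi_rV_r\Lambda V-r^2\chi_rV_rV_t-2\beta\chi_tV^2)\,d\mu$. If $\Phi=0$, then also
\begin{equation}\label{Ipos}
I=\int\chi(\Lambda U)^2d\mu+\frac12\int r^2\chi U_t\Lambda U\,d\mu+\cR',
\end{equation}
where $\cR'=-\frac12\int r^3\chi_r\,de+\int\chi_r(\frac12r^2U_r\Lambda U+\beta rU^2)\,d\mu$.
\end{Lemma}

\begin{proof}
Apply \eqref{E} with $\psi=r^2\chi$. The terms $-2\int\chi rV_rV_t\,d\mu$ and $-4\beta\int\chi VV_t\,d\mu$ add up to $-2\int\chi V_t\Lambda V\,d\mu$, which is given by \eqref{P} with $\psi=\chi$. This proves \eqref{Idot}. For \eqref{Ipos}, apply \eqref{P} with $\psi=r^2\chi$, write $rU_r=\Lambda U-2\beta U$, and use \eqref{Q} with $\psi=\chi$.
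\end{proof}

\section{Regularity criteria and blow-up limits}\label{s3}

\subsection{Regularity and convergence lemmas.}
In this subsection $p\ge p_S$ is arbitrary. H\"older's inequality and \eqref{AB} give, for $z=(x,t)$, $l>0$ and $R\ge0$,
\begin{equation}\label{pot}
\int_{l/2}^l\int_{|y-x|\ge R}\cG(x-y,\sigma)\,(|u|^p\one_{t>0})(y,t-\sigma)\,dy\,d\sigma\le C\,l^{-\beta}e^{-cR^2/l}\cJ_z(l)^{\frac p{p+1}} .
\end{equation}

\begin{Lemma}\label{epsreg}
There is $\eps_0=\eps_0(d,s,p)>0$ with the following property. Let $\theta\le T$ and $Q_\rho:=\{|x-b|<\rho,\ \max(0,\theta-\rho^2)<t<\theta\}$. If $\cJ_z(\rho^2)\le\eps_0$ for all $z\in Q_\rho$, then
\[
\sup_{Q_{\rho/2}}|u|\le C\rho^{-2\beta}+C\sup_{Q_\rho}|u^0| .
\]
In particular, $\Theta(b)\ge\eps_0$ at every blow-up point.
\end{Lemma}

\begin{proof}
By scaling, $\rho=1$. Fix $\theta'<\theta$, let $\delta(x,t):=\min\{1-|x-b|,(t-\theta+1)^{1/2}\}$, and let $K<\infty$ be the supremum of $\delta^{2\beta}|u|$ over $Q_1\cap\{t\le\theta'\}$. We may assume $K\ge1$. For $z=(x,t)$ in this set, put $\delta=\delta(z)$ and $\sigma_0:=c\,\delta^2K^{-1/\beta}$, with $c\le\frac14$. In \eqref{duh} we use the bound $|u|\le CK\delta^{-2\beta}$ where $\sigma\le\sigma_0$ and $|y-x|\le\delta/2$. On the remaining region we use \eqref{pot} dyadically. We obtain
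\[
\delta^{2\beta}|u(z)|\le\sup_{Q_1}|u^0|+Cc^sK+Cc^{-\beta}\eps_0^{\frac p{p+1}}K+C(M).
\]
Choose $c$, and then $\eps_0$, so that the two middle terms add up to at most $K/2$, and let $\theta'\to\theta$. The last assertion follows from the monotonicity of $\cJ_z$ and its continuity in $z$.
\end{proof}

By a \emph{sequence of rescalings} we mean
\[
U_j(X,t):=\lambda_j^{2\beta}U(b_j+\lambda_jX,\theta_j+\lambda_j^2t),\qquad\lambda_j\to0,\quad\theta_j\le T,\quad\theta_j\to T .
\]
These are solutions up to the time $T_j:=(T-\theta_j)/\lambda_j^2$. Their functionals $\cJ^j$ obey \eqref{M}, and their free terms $U_j^0$ tend to zero uniformly.

\begin{Lemma}\label{conv}
Suppose $T_j\ge t_*$ and $u_j\to u_\infty$ in $L^1_{loc}(\R^d\times(-\infty,t_*))$.
\begin{enumerate}[label=$($\alph*$)$]
\item For $t<t_*$ we have $U_j\to\cP f(u_\infty)$ in $L^1_{loc}$, and $u_\infty=\cP f(u_\infty)$ a.e.\ on $\{x_0=0\}$.
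\item If in a neighborhood of a point $z_0$ the limit is continuous and $u_j\to u_\infty$ in $L^{p+1}$, then $u_j\to u_\infty$ uniformly near $z_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{AB}, the integrals of $|u_j|^{p+1}$ over $B_1(b)\times[t_1,t_2]$, $t_2<t_*$, are bounded uniformly in $j$ and $b$. Hence $f(u_j)\to f(u_\infty)$ in $L^1_{loc}$, and we may pass to the limit in the part $\sigma\le L$ of \eqref{duh}. By \eqref{pot} and Fatou's lemma, the part $\sigma\ge L$ is $O(L^{-\beta})$ for both $u_j$ and $u_\infty$. This proves (a).

For (b), split $\cB^j$ into the contributions of the neighborhood and of its complement. For small $\sigma$ and any $L$, uniformly for centers $z$ near $z_0$,
\[
\limsup_{j\to\infty}\int_{e^{-L}\sigma}^\sigma\cB^j\frac{d\sigma'}{\sigma'}\le C\sigma^{\beta(p+1)}+Ce^{-c/\sigma}.
\]
For large $L$, \eqref{AB} gives $\cJ^j_z(e^{-L}\sigma)\le\eps_0$, so the $u_j$ are uniformly bounded near $z_0$ by Lemma \ref{epsreg}. A small neighborhood of the pole of $\cG$ therefore contributes uniformly little to \eqref{duh}. Away from the pole $\cG$ is bounded, and the convergence in the proof of (a) is uniform.
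\end{proof}

The next lemma says that a flat singularity cannot be approximated by solutions that outlive it.

\begin{Lemma}\label{nocont}
Let $U_j$ be extended solutions on time intervals containing $[-1,1]$, with $\cJ^j_{(0,1)}(2)\le M$. Then $U_j$ does not converge to $\pm U_\flat$ in $L^1_{loc}(\R^{d+1}_+\times(-1,0))$.
\end{Lemma}

\begin{proof}
By Proposition \ref{mono} and $\cJ^j\ge0$, the functions $\partial_tU_j-\Lambda U_j/(2-2t)$ are bounded in $L^2(B_1\times(-1,0))$, and this bound would pass to the limit. Since $\Lambda U_\flat=2|t|\partial_tU_\flat$, we would get $\partial_tU_\flat\in L^2(B_1\times(-1,0))$. But $\partial_tU_\flat\ge c|t|^{-\beta-1}$ where $x_0\le|t|^{1/2}$, and $\int_{-1}^0|t|^{-2\beta-2}|t|^{1-s}dt=\infty$.
\end{proof}

\subsection{Blow-up limits at the Sobolev exponent.}
From here until the end of Section \ref{s5} we assume $p=p_S$. Time slices of $W$ solve equations of the form
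\begin{equation}\label{ell}
\int\nabla V\cdot\nabla\Psi\,d\mu+\int(\mathbf b\cdot\nabla V+H)\Psi\,d\mu=\int f(v)\psi\,dx
\end{equation}
for all $\Psi\in H^1$ with compact support in a ball $B$. Here $H\in L^2$, and $\mathbf b$ is a bounded continuous vector field that is tangent to $\{x_0=0\}$.

\begin{Lemma}\label{slice}
\begin{enumerate}[label=$($\alph*$)$]
\item There is $\eps_1>0$ such that, if $V\in H^1(B_2)$ solves \eqref{ell} and $\int_{B_2}|v|^{p+1}dx\le\eps_1$, then
\[
\|\nabla\nabla_xV\|_{L^2(B_1)}+\|\nabla v\|_{L^{p+1}(B_1)}\le C(1+\|\mathbf b\|_\infty)\|\nabla V\|_{L^2(B_2)}+C\|H\|_{L^2(B_2)} .
\]
\item Let $V_j\rightharpoonup V$ in $H^1(B)$ solve \eqref{ell}, with $\mathbf b_j\to\mathbf b$ uniformly and $H_j\to H$ in $L^2$. Along a subsequence, $|\nabla(V_j-V)|^2d\mu$ and $|v_j-v|^{p+1}dx$ converge in $B$ to the same measure $\sum_im_i\delta_{y_i}$, where $m_i\ge S^{d/2s}$ and $\mathbf b(y_i)=0$.
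\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\partial^l$ be a horizontal difference quotient and $\xi$ a cut-off function, and test with $\partial^{-l}(\xi^2\partial^lV)$. By H\"older's inequality and \eqref{sob}, the nonlinear term is at most $C\eps_1^{2s/d}\int|\nabla(\xi\partial^lV)|^2d\mu$, so it can be absorbed. This bounds $\nabla(\xi\partial^lV)$ in $L^2$, and we conclude by \eqref{sob}.

(b) The first part is the argument of Lions \cite{Lions}. The limit $V$ solves the limiting equation. Test the equations with $\xi V_j$ and $\xi V$, subtract, and use the Brezis--Lieb lemma. This shows that the two sequences of measures have the same limit $m$. Inequality \eqref{sob} for $\xi(V_j-V)$ gives $S\,m(E)^{2/(p+1)}\le m(E)$ for every Borel set $E$. So $m$ is a finite sum of atoms of mass at least $S^{d/2s}$.

Suppose $\mathbf e:=\mathbf b(y_i)\ne0$, and let $\xi$ equal one near $y_i$ and vanish near the other atoms. By (a), applied on small balls, $\xi\partial_{\mathbf e}V_j$ is an admissible test function. It gives
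\[
\int\xi(\mathbf b_j\cdot\nabla V_j+H_j)\partial_{\mathbf e}V_j\,d\mu=\int\Big(\frac12\partial_{\mathbf e}\xi\,|\nabla V_j|^2-\partial_{\mathbf e}V_j\nabla V_j\cdot\nabla\xi\Big)d\mu-\int\partial_{\mathbf e}\xi\,F(v_j)\,dx .
\]
The same identity holds for $V$, and the right-hand sides converge. Subtracting, we find $\int\xi|\partial_{\mathbf e}(V_j-V)|^2d\mu\to0$. Stretching the direction $\mathbf e$ by a factor $\lambda\geq1$ in \eqref{sob} gives
\[
S\|\psi\|_{L^{p+1}}^2\le\lambda^{-2s/d}\int\big(\lambda^2|\mathbf e|^{-2}|\partial_{\mathbf e}\Psi|^2+|\nabla\Psi|^2\big)d\mu .
\]
Take $\Psi=\xi(V_j-V)$, and let $j\to\infty$ and then $\lambda\to\infty$. We get $m_i=0$, a contradiction.
\end{proof}

For bounded $w$, the next lemma is Theorem 1.1 of \cite{SWWY}. We prove it in the Appendix.

\begin{Lemma}\label{liouville}
Suppose that $(|w|^{2p}+|\nabla w|^{p+1})(1+|y|)^{-K}$ is integrable for some $K$, and that $u=(-t)^{-\beta}w(x/\sqrt{-t})$ satisfies $u=\cP f(u)$ a.e.\ on $\{x_0=0,\ t<0\}$. Then $w\equiv0$ or $w\equiv\pm\kappa$.
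\end{Lemma}

\begin{Proposition}\label{tangent}
Let $U_j$ be a sequence of rescalings such that $\cJ^j_{(0,0)}(L)-\cJ^j_{(0,0)}(1/L)\to0$ for every $L>1$. Along a subsequence, there are constants $w\in\{0,\pm\kappa\}$ and $m\in\{0\}\cup[S^{d/2s},\infty)$ with the following properties.
\begin{enumerate}[label=$($\alph*$)$]
\item $\cJ^j_{(0,0)}(1)\to\frac sd\big((4\pi)^{d/2}|w|^{p+1}+m\big)$.
\item $U_j\to(w/\kappa)U_\flat$ in $L^1_{loc}$ for $t<0$, and $u_j\to w(-t)^{-\beta}$ locally uniformly in $\{x\ne0,\ t<0\}$. If $m=0$, the convergence is locally uniform in $\{t<0\}$.
\item There is a bounded sequence $\tau_j$ such that $W_j(\tau_j)\rightharpoonup W$ in $H^1_{loc}$ for some $W$ with trace $w$, and both $|\nabla(W_j(\tau_j)-W)|^2d\mu$ and $|w_j(\tau_j)-w|^{p+1}dy$ converge to $m\delta_0$.
\end{enumerate}
The hypothesis holds in particular if $(b_j,\theta_j)=(b,T)$, and the limit in $($a$)$ is then $\Theta(b)$.
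\end{Proposition}

\begin{proof}
We may assume that $\cJ^j_{(0,0)}(1)$ converges. By hypothesis, $\cD^j\to0$ in $L^1_{loc}(d\tau)$. By \eqref{AB}, the functions $\int|w_j|^{p+1}G^{1/2}dy$ are bounded in $L^1_{loc}(d\tau)$. Call a bounded sequence $\tau_j$ \emph{good} if $\cD^j(\tau_j)\to0$ and these integrals are bounded at $\tau_j$.

Along a good sequence, $W_j(\tau_j)$ is bounded in $H^1_{loc}$ by Lemma \ref{bounds}. After passing to a subsequence, it has a weak limit $W$, which is the same for all good sequences because $\partial_\tau W_j\to0$ in $L^2_{loc}$. Lemma \ref{slice}(b), with $\mathbf b=Y/2$ and $H_j=\beta W_j+\partial_\tau W_j$, shows that the defect measure has the form $m\delta_0$. By \eqref{Hdot},
\[
\lim_{j\to\infty}\cJ^j_{(0,0)}(1)=\frac sd\lim_{j\to\infty}\cB^j(\tau_j)=\frac sd\Big(\int|w|^{p+1}G\,dy+m\Big).
\]
So $m$ does not depend on the good sequence either.

Let $E\subset\R^d$ be compact, with $0\notin E$ unless $m=0$. By what we have shown, $\int_E|w_j-w|^{p+1}dy\to0$ locally in measure with respect to $\tau$. These functions are bounded in $L^2_{loc}(d\tau)$ by \eqref{AB}, so they tend to zero in $L^1_{loc}(d\tau)$. In particular $u_j\to u_\infty:=(-t)^{-\beta}w(x/\sqrt{-t})$ in $L^1_{loc}$. By Lemmas \ref{conv} and \ref{liouville}, all the assertions follow once we verify the growth condition on $w$.

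The function $(-t)^{-\beta}W(X/\sqrt{-t})$ inherits \eqref{morrey}. Let $|y|\ge1$ and $\rho=1/|y|$. For $-1-\rho^2\le t\le-1$ we have $\sqrt{-t}\,B_{\rho/4}(y)\subset B_\rho(y)$. Hence the functions $V^y(Z):=\rho^{2\beta}W(y+\rho Z)$ are bounded in $H^1(B_{1/4})$. They solve \eqref{ell} with $\mathbf b=\frac12(\rho y+\rho^2Z)$ and $H=\beta\rho^2V^y$. As $|y|\to\infty$, every limit of $\mathbf b$ is a nonzero constant, so the traces $v^y$ are precompact in $L^{p+1}(B_{1/8})$ by Lemma \ref{slice}(b). Therefore Lemma \ref{slice}(a) applies on a ball whose radius is independent of $y$, and the $v^y$ are bounded in $W^{1,p+1}(B_c)$. Lemma \ref{slice}(a) also gives $w\in W^{1,p+1}_{loc}(\R^d)$. Finally $W^{1,p+1}_{loc}\subset L^{2p}_{loc}$, because $\frac1{p+1}-\frac1{2p}=\frac s{pd}<\frac1d$. Scaling back gives the growth condition.
\end{proof}

\section{Absence of bubbling for $d>4+2s$}\label{s4}

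In this section $\beta>1$, and we fix $\gamma$ with $2<\gamma<\min\{2\beta,3\}$.

\subsection{Decay on necks.}

\begin{Lemma}\label{neck}
There is $\eps_2>0$, with $C_H\eps_2^{p-1}<1$, such that the following holds. Let $0<8R\le D$ and $[t_1-D^2,t_1]\subset(0,T)$. Suppose that $|u|\le\eps_2|x|^{-2\beta}$ for $R\le|x|\le D$ on this time interval, and let $\omega:=\min\{r/R,D/r\}^\gamma$. Denote by $\Omega$ the set $\{R\le r\le D\}\times[t_1-D^2,t_1]$, and by $\Omega'$ the set $\{2R\le r\le D/2\}\times[t_1-D^2/2,t_1]$. Then
\begin{align}
\iint_{\Omega'}\omega^2\Big(|\nabla U|^2+\frac{U^2}{r^2}\Big)d\mu\,dt+\iint_{\Omega'}\omega^2|u|^{p+1}dx\,dt&\le C\iint_\Omega\frac{U^2}{r^2}\,d\mu\,dt,\label{neck1}\\
\iint_{\Omega'}\omega^2\frac{U_t^2}{r^2}\,d\mu\,dt&\le C\iint_\Omega\frac{U_t^2}{r^2}\,d\mu\,dt.\label{neck2}
\end{align}
\end{Lemma}

\begin{proof}
Rescale and translate so that $D=1$ and the time interval is $[0,1]$. Let $V$ be either $U$, or the difference quotient $(U(t+l)-U(t))/l$ on $[0,1-l]$. In both cases the flux satisfies $|g|\le p\,\eps_2^{p-1}|x|^{-2s}|v|$ for $R\le|x|\le1$.

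Use \eqref{L2} with $\Psi=t^{\gamma/2}\xi\omega$, where $\xi(r)$ is supported in $[R,1]$, equals one on $[2R,\frac12]$, and satisfies $|\xi'|\le C/r$. Since $\omega\le2^\gamma$ where $\xi'\ne0$, we have $|\nabla\Psi|^2\le(\gamma^2\Psi^2+C)/r^2$. Let $\eta>0$. If $2\eta t\ge\gamma r^2$, then $\Psi\Psi_t\le\eta\Psi^2/r^2$. Otherwise $\Psi\Psi_t\le\gamma t^{\gamma-1}r^{-2\gamma}\le C_\eta/r^2$. Choose $\eta$ and $\eps_2$ such that
\[
\frac{\gamma^2+\eta}{4\beta^2}+p\,C_H\eps_2^{p-1}<1 .
\]
By \eqref{sob} and \eqref{trace}, we obtain $\iint|\nabla(\Psi V)|^2d\mu\,dt\le C\iint_\Omega V^2r^{-2}d\mu\,dt$. The same two inequalities now give \eqref{neck1}, and they give \eqref{neck2} as $l\to0$.
\end{proof}

\subsection{The size of a cluster of bubbles.}
Fix a point of $\R^d$, which we take to be the origin, and fix $\delta\in(0,\frac12]$ with $2\kappa\delta^{2\beta}\le\eps_2$. By Proposition \ref{tangent}(b), for every $\eta>0$,
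\begin{equation}\label{outer}
|u(x,t)|\le\eps_2|x|^{-2\beta}\quad\text{if }\eta\le\frac{|x|}{\sqrt{T-t}}\le\delta\text{ and }t\text{ is close enough to }T .
\end{equation}
We say that $P(t_0,R)$ holds if $|u(x,t)|\le\eps_2|x|^{-2\beta}$ whenever $t_0\le t<T$ and $R\le|x|\le\delta\sqrt{T-t}$.

\begin{Proposition}\label{halve}
There are $K_0$ and $t_*<T$ such that $P(t_0,R)$ implies $P(t_0+K_0R^2,R/2)$, for all $t_0\ge t_*$ and $R>0$.
\end{Proposition}

\begin{proof}
Otherwise there are $t_j'\to T$ and $R_j$ such that $P(t_j',R_j)$ holds, while the inequality fails at a point $(R_jx_j,t_j'')$ with
\[
t_j'+(j+1)R_j^2\le t_j''<T,\qquad\tfrac12\le|x_j|\le1,\qquad R_j|x_j|\le\delta(T-t_j'')^{1/2}.
\]
Rescale with $\lambda_j=R_j$, $b_j=0$ and $\theta_j=t_j''-R_j^2$. By \eqref{outer} we have $T_j\to\infty$. Moreover,
\begin{equation}\label{contra}
|u_j(x_j,1)|>\eps_2,\qquad|u_j|\le\eps_2|x|^{-2\beta}\quad\text{for }1\le|x|\le\delta\sqrt{T_j-t},\ -j\le t<T_j .
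\end{equation}
Let $K$ be large. Below, $C$ is independent of $K$ and $j$, and $o(1)$ refers to $j\to\infty$ with $K$ fixed.

\vs
\emph{Step 1: the time derivative.} Let $\sigma=T_j-t$. By Proposition \ref{mono}, the integral of $(\partial_tU_j-\Lambda U_j/2\sigma)^2$ over $\{r\le\sqrt\sigma,\ t\ge-K\}$ is at most
\[
C\big(\cJ_{(0,T)}(\lambda_j^2(T_j+K))-\Theta(0)\big)=o(1).
\]
We estimate $(\Lambda U_j)^2/(r\sigma)^2$ by \eqref{morrey} on dyadic intervals of $\sigma$. It follows that, uniformly in $K'>0$,
\begin{equation}\label{diss}
\int_{-K}^{T_j-K'}\!\!\int_{r\le\delta\sqrt\sigma}\frac{(\partial_tU_j)^2}{1+r^2}\,d\mu\,dt\le\frac C{K'}+o(1).
\end{equation}
The choice $K'=T_j/2$ shows that $\partial_tU_j\to0$ in $L^2_{loc}$. By \eqref{morrey}, a subsequence of $U_j$ converges, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$ of $\overline{\R^{d+1}_+}\times\R$, to a function $U_\infty(X)$ that is independent of time.

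\vs
\emph{Step 2: the second moment is almost constant.} For $-K<t<T_j$ let
\[
D(t):=\delta\min\{t+K,T_j-t\}^{1/2},\qquad\ell(t):=D(t)^{1/2},\qquad\chi:=\chi_0(r/\ell(t)),
\]
where $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Let $I_j$ be the quantity of Lemma \ref{moment} for $U_j$ and $\Phi=0$, and put
\[
\cN_j(t):=\int_{\ell\le r\le2\ell}\Big(|\nabla U_j|^2+\frac{U_j^2}{r^2}\Big)d\mu+\int_{\ell\le|x|\le2\ell}|u_j|^{p+1}dx .
\]
On $[0,T_j-K]$ we have $|\ell\ell'|\le1$, so
\begin{equation}\label{errs}
|I_j'|\le C\cN_j+C\int_{r\le2\ell}r^2(\partial_tU_j)^2d\mu,\qquad|\cR'|\le C\ell^2\cN_j .
\end{equation}
Define $t_0:=T_j-K$, $D_i:=D(t_i)$ and $t_{i+1}:=t_i-D_i^2/2$, as long as $t_i>0$. The intervals $[t_{i+1},t_i]$ cover $[0,T_j-K]$. Since $|(D^2)'|\le\frac14$, the intervals $[t_i-D_i^2,t_i]$ lie in $[-K/2,T_j-K]$ and have bounded overlap, and $D$ is comparable to $D_i$ on them.

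By \eqref{contra}, Lemma \ref{neck} applies on each of these intervals with radii $1$ and $D_i$. Its weight satisfies $\omega\ge c\,r^\gamma$ for $2\le r\le2\ell$. From \eqref{neck1} and \eqref{morrey},
\begin{equation}\label{flux}
\int_0^{T_j-K}\cN_j\,dt\le C\sum_iD_i^{2-\gamma}\le C\int_{-K/2}^{T_j-K}D^{-\gamma}dt\le CK^{1-\gamma/2}.
\end{equation}
Since $r^2\le C\omega^2/r^2$ for $2\le r\le2\ell$, inequalities \eqref{neck2} and \eqref{diss} give
\[
\int_0^{T_j-K}\!\!\int_{r\le2\ell}r^2(\partial_tU_j)^2d\mu\,dt\le\frac CK+o(1).
\]
Both estimates use $\gamma>2$. By \eqref{errs}, the oscillation of $I_j$ on $[0,T_j-K]$ is at most $CK^{1-\gamma/2}+o(1)$.

\vs
\emph{Step 3: the second moment is small at the end.} For large $j$ we have $D_0=\delta\sqrt K$. By \eqref{outer}, Lemma \ref{neck} applies on $[t_0-D_0^2,t_0]$ with the smaller inner radius $R=1/D_0$, once $j$ is large. The corresponding weight satisfies $r^2\omega^{-2}\le CD_0^{1-\gamma}$ for $2R\le r\le2\ell$, and $r^2\le CD_0^{1-\gamma}$ for $r\le2R$. Since $I_j\le\frac12\int r^2\chi|\nabla U_j|^2d\mu$, inequalities \eqref{neck1} and \eqref{morrey} show that the mean of $I_j$ over $[t_1,t_0]$ is at most $CD_0^{1-\gamma}$. With Step 2, we conclude that
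\begin{equation}\label{small}
\sup_{0\le t\le T_j-K}I_j(t)\le CK^{1-\gamma/2}+o(1).
\end{equation}

\emph{Step 4: conclusion.} Average \eqref{Ipos} over $[0,K]$, where $\ell$ is comparable to $K^{1/4}$. By Step 1, \eqref{errs}, \eqref{flux} and \eqref{small},
\[
\int_{r\le cK^{1/4}}(\Lambda U_\infty)^2d\mu\le CK^{1-\gamma/2}.
\]
Since $K$ is arbitrary, $U_\infty$ is homogeneous of degree $-\frac{N-2}2$. As $U_\infty/r\in L^2_{loc}$, this forces $U_\infty=0$. By the trace interpolation inequality, $u_j\to0$ in $L^2_{loc}$ as well.

Testing the equation with $r^2\chi U_j$ shows that $\int_0^2\!\int r^2\chi|\nabla U_j|^2d\mu\,dt$ and $\int_0^2\!\int|x|^2\chi|u_j|^{p+1}dx\,dt$ differ by $o(1)$. Therefore
\[
\frac sd\int_0^2\!\!\int|x|^2\chi|u_j|^{p+1}dx\,dt=\int_0^2I_j\,dt+o(1)\le CK^{1-\gamma/2}+o(1).
\]
Thus $u_j\to0$ in $L^{p+1}_{loc}(\{x\ne0,\ 0<t<2\})$. By Lemma \ref{conv}(b), $u_j(x_j,1)\to0$, which contradicts \eqref{contra}.
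\end{proof}

\begin{Proposition}\label{local}
Let $\Theta_\flat:=\frac sd(4\pi)^{d/2}\kappa^{p+1}$. For every $b\in\R^d$, either $\Theta(b)=0$ and $b$ is not a blow-up point, or $\Theta(b)=\Theta_\flat$ and \eqref{profile} holds.
\end{Proposition}

\begin{proof}
Let $b=0$ and choose $\eta$ with $2K_0\eta^2<1$. By \eqref{outer}, $P(t_0,R)$ holds for some $t_0\ge t_*$ with $R=\eta\sqrt{T-t_0}$. Iterating Proposition \ref{halve}, we find that $P(t_1,2^{-k}R)$ holds for all $k$, where $t_1=t_0+\frac43K_0R^2<T$.

Apply Proposition \ref{tangent} to any rescalings centered at $(0,T)$. For large $j$ we have $|w_j(y,\tau_j)|\le\eps_2|y|^{-2\beta}$ on all of $B_\delta$. By \eqref{trace}, for a cut-off function $\xi$ supported there,
\[
\int\xi^2|w_j(\tau_j)|^{p+1}dy\le C_H\eps_2^{p-1}\int|\nabla(\xi W_j(\tau_j))|^2d\mu .
\]
Let $j\to\infty$ and then shrink $\xi$ to the origin, using $W/|Y|\in L^2_{loc}$. We get $m\le C_H\eps_2^{p-1}m$, so $m=0$. Hence every sequence of times has a subsequence along which $(T-t)^\beta u(y\sqrt{T-t},t)$ converges locally uniformly to $0$, $\kappa$ or $-\kappa$. By continuity in $t$ the limit is unique. Proposition \ref{tangent}(a) and Lemma \ref{epsreg} finish the proof.
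\end{proof}

\subsection{Uniformity in space.}
To pass to a global bound we use that the flat solution has less energy than one bubble. This is verified in the Appendix.

\begin{Lemma}\label{gap}
We have $\Theta_\flat<\frac sdS^{d/2s}$.
\end{Lemma}

\begin{Proposition}\label{global}
Estimate \eqref{typeI} holds. If $u$ blows up at time $T$, then
\[
\liminf_{t\to T}\,(T-t)^\beta\|u(\cdot,t)\|_\infty\ge\kappa\qquad\text{and}\qquad\lim_{t\to T}\|u(\cdot,t)\|_{L^{p+1}(\R^d)}=\infty .
\]
\end{Proposition}

\begin{proof}
Let $b_j\in\R^d$ be arbitrary. Along a subsequence, $h(\cdot+b_j)$ converges weakly-$*$. By Lemma \ref{reg}, $U(\cdot+b_j)$ converges to an extended solution $\tilde U$ on $(0,T)$, and $\cJ_{(b_j,T)}(\sigma)\to\tilde\cJ_{(0,T)}(\sigma)$ for each $\sigma<T$. Proposition \ref{local} for $\tilde U$ and monotonicity then show that
\[
\lim_{\sigma\to0}\,\sup_{b}\cJ_{(b,T)}(\sigma)\le\Theta_\flat .
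\]
Fix $\Theta_*\in(\Theta_\flat,\frac sdS^{d/2s})$. By uniform continuity in the center and by monotonicity, $\cJ_{(b,\theta)}(T-\theta)\le\Theta_*$ for all $b$ and all $\theta<T$ close to $T$.

We claim that there is $c>0$ with $\cJ_{(b,\theta)}(c(T-\theta))\le\eps_0$ for all $b$ and all $\theta<T$ close to $T$. By Lemma \ref{epsreg}, this implies \eqref{typeI}. If the claim fails, there are $z_j=(b_j,\theta_j)$ with $\theta_j\to T$, and $c_j\to0$, such that
\[
\eps_0<\cJ_{z_j}(\sigma)\le\Theta_*\qquad\text{for }c_j\le\sigma/(T-\theta_j)\le1 .
\]
By the pigeonhole principle, this range contains intervals whose logarithmic length tends to infinity and on which the oscillation of $\cJ_{z_j}$ tends to zero. Let $\lambda_j^2$ be their geometric midpoints. The corresponding rescalings satisfy $T_j\to\infty$ and the hypothesis of Proposition \ref{tangent}. Its part (a) forces $m=0$ and $w=\pm\kappa$, and this contradicts Lemma \ref{nocont}.

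Finally, suppose $|u(b_j,t_j)|\to\infty$. By Lemma \ref{epsreg}, the limit $\tilde U$ has density at least $\eps_0$ at the origin, so $\tilde u$ satisfies \eqref{profile} with $b=0$. Both remaining assertions hold for $\tilde u$, and the norms of $u(\cdot,t)$ dominate those of $\tilde u(\cdot,t)$.
\end{proof}

\section{Extinction of the positive part for $d<4+2s$}\label{s5}

In this section $\beta<1$. We call $\varphi\in C_c^\infty(\R^d\times(-\infty,0))$ a \emph{bump} if it is nonnegative, not identically zero, and radially nonincreasing in $x$. Fix a bump, and for $0<\lambda\le1$ put
\[
\varphi_\lambda(x,t):=\lambda^{-2\beta-2s}\varphi(x/\lambda,t/\lambda^2),\qquad\bar U(X,t):=-U_\flat(X,t-4).
\]
The integral of $\varphi_\lambda$ is $C\lambda^{2+2\beta}$. For $0\le t\le3$ we have $-\kappa\le\bar u\le-2c_0$, where $c_0:=4^{-\beta}\kappa/2$. For $\alpha\ge0$, let $u=u_\alpha$ be the solution with data
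\begin{equation}\label{data}
h=f(\bar u)+\alpha\varphi_\lambda,
\end{equation}
and let $T_\alpha$ be its existence time. It is radially nonincreasing, and $u\ge\bar u$.

The function $\cP\varphi(\cdot,0)$ is smooth and positive, with Gaussian decay. By scaling, $V^0:=\cP\varphi_\lambda$ satisfies $V^0+r|\nabla V^0|\le Cr^{-2\beta}$ for $t\ge0$, and at $t=0$
\begin{equation}\label{init}
\int\Big(|\nabla V^0|^2+\frac{(V^0)^2}{|X-b|^2}\Big)d\mu\le C\quad(b\in\R^d),\qquad\int\big(r^2|\nabla V^0|^2+(V^0)^2\big)d\mu\le C\lambda^2 .
\end{equation}
By Lemma \ref{reg} and its proof, the gradient of $U-\bar U-\alpha V^0=\cP((f(u)-f(\bar u))\one_{t>0})$ is $O(1+x_0^{-a})$ up to $t=0$, and it tends to zero pointwise as $t\to0$. So our functionals are continuous at $t=0$.

Evaluated at $t=0$, the quantity $\cJ_{(0,\lambda^2)}(\lambda^2)$ is at most $C(1+\alpha^2)-c\,\alpha^{p+1}$. We fix $A$, independent of $\lambda$, for which this is negative. Then $T_A\le1$ by Lemma \ref{bounds}. By \eqref{init}, the bound \eqref{M} holds for centers with $\theta\le\min\{3,T_\alpha\}$, with one constant $M$ for all $\alpha\le A$ and $\lambda\le1$.

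\emph{In the rest of this section $\alpha\le A$ and $T_\alpha>3$. Constants do not depend on $\alpha$ or $\lambda$.}

\subsection{Pointwise and potential estimates.}

\begin{Lemma}\label{radial}
For $0<t\le2$ we have $-\kappa\le u\le C(1+|x|^{-2\beta})$.
\end{Lemma}

\begin{proof}
Since $u$ is radially nonincreasing and $|u^0|\le C(1+|x|^{-2\beta})$, by Lemma \ref{epsreg} it suffices to find $c>0$ such that $\cJ_z(cR^2)\le\eps_0$ for all $z=(x,t)$ with $0<R:=|x|\le1$ and $0<t\le2$.

We use the pointwise bounds on $V^0$ where $r\ge R/2$, and \eqref{init} where $r\le R/2$. They show that $\cJ_z(t)$, which involves only $U(\cdot,0)$, is at most $\eps_0$ if $t\le c_1R^2$ with $c_1$ small.

Now let $t>\sigma_1:=c_1R^2$, and put $E(\sigma):=\int_{B_{R/2}}|u(y,t-\sigma)|^{p+1}dy$. By \eqref{AB} with center $(0,t+R^2)$, we have $\int_0^{\sigma_1}E^2d\sigma\le CR^2$. By radial monotonicity, $|u|^{p+1}\le C(1+R^{-d}E)$ outside $B_{R/2}$. Hence the quantity $\cB$ with center $z$ satisfies $\cB(\sigma)\le C(\sigma/R^2)^{1/2}(1+E(\sigma))$ for $\sigma\le\sigma_1$. By \eqref{AB} and the Cauchy--Schwarz inequality, $L\cJ_z(e^{-L}\sigma_1)\le C\sqrt L+C$. It remains to take $L$ large.
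\end{proof}

Fix exponents $q_1,q_2\in(1,p)$ with $q_1\le2$ and $2\beta(p-q_2)\le1$. The next lemma is the only place where the condition $\beta<1$ is used.

\begin{Lemma}\label{adams}
There is $\eps_3>0$ with the following property. Let $t'\le2$ and $0\le g\le\alpha\varphi_\lambda+u_+^p\one_{0<t<t'}$, and suppose that $\ms:=\iint g\,dx\,dt\le1$. Then $V:=\cP g$ satisfies
\[
\int_0^{t'}\!\!\int V^2d\mu\,dt+\int_0^{t'}\!\!\int(v^{q_1}+v^{q_2})\,dx\,dt\le C\ms^{1+\eps_3}.
\]
\end{Lemma}

\begin{proof}
Write $V=\sum_lV_l$, where $l\le C$ is dyadic and $V_l$ is the contribution of $l/2<\sigma\le l$. We have $V_l\le Cl^{-\beta}$. For the part $u_+^p$ this follows from \eqref{pot} and \eqref{M}, and for the part $\varphi_\lambda$ it follows by scaling. Also $V_l\le C\ms l^{-1-2\beta}$. Hence, for $\vartheta\in(0,1)$,
\[
\sup V_l\le C\ms^\vartheta l^{-\beta-\vartheta(1+\beta)},\qquad\iint V_l\,d\mu\,dt\le\ms l,\qquad\iint v_l\,dx\,dt\le C\ms l^s .
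\]
Using $s=\beta(p-1)$, we obtain
\[
\iint V_l^2d\mu\,dt\le C\ms^{1+\vartheta}l^{1-\beta-\vartheta(1+\beta)},\qquad\iint v_l^q\,dx\,dt\le C\ms^{1+\vartheta(q-1)}l^{\beta(p-q)-\vartheta(1+\beta)(q-1)} .
\]
For small $\vartheta$ and $q=q_1,q_2$, the powers of $l$ are positive, so the norms can be summed.
\end{proof}

\subsection{An inequality for the positive part.}

\begin{Lemma}\label{key}
Let $[t',t'']\subset(0,2]$ and $K\ge1$, and suppose that $u\le0$ for $|x|\ge1$ on this interval. Let $\Phi$ be an extended solution on $[t',t'']$ with
\[
-\kappa\le\phi\le\min\{u,-c_0\},\qquad|\nabla\phi|+|\phi_t|\le K .
\]
Let $\zeta(t)$ satisfy $0\le\zeta\le1$, $|\zeta'|\le K$ and $\zeta(t'')=0$. Then $V=U-\Phi$ satisfies
\begin{align*}
\int_{t'}^{t''}\!\!\int\zeta^3u_+^p\,dx\,dt\le{}&CK^2\int_{t'}^{t''}\Big(\int V^2d\mu+\int(v^{q_1}+v^{q_2})\,dx\Big)dt\\
&+CK\zeta(t')\int_{B_3}\big(V^2+r^2|\nabla V|^2\big)(X,t')\,d\mu .
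\end{align*}
\end{Lemma}

\begin{proof}
By Lemma \ref{radial}, the flux $g=f(u)-f(\phi)$ satisfies $0\le F_\phi\le gv\le C|x|^{-2s}v^2$ in $B_3$. Apply \eqref{L2} with $\Psi=r\xi\zeta$, where $\xi=1$ on $B_2$ and $\xi=0$ outside $B_3$. The boundary term is absorbed by the first inequality in \eqref{trace}, applied to $\Psi V$. We get
\begin{equation}\label{cacc}
\int_{t'}^{t''}\zeta^2\Big(\int_{B_2}r^2|\nabla V|^2d\mu+\int_{B_2}|x|^2F_\phi\,dx\Big)dt\le CK\int_{t'}^{t''}\!\!\int V^2d\mu\,dt+C\zeta(t')\int_{B_3}V(t')^2d\mu .
\end{equation}

Next, $|n-u_+^p|\le Cv^{q_1}$. Indeed, the left-hand side is $O(v^2)$ if $v\le c_0/2$, and it is $O(v)$ otherwise. Moreover $|x|u_+^p\le Cv^{q_2}$ in $B_2$, by Lemma \ref{radial} and $u_+\le v$. Since $\Lambda\phi=2\beta\phi+x\cdot\nabla\phi$, it follows that
\begin{equation}\label{sign}
n\big(2\Lambda\phi-|x|^2\phi_t\big)\le-4\beta c_0\,u_+^p+CK(v^{q_1}+v^{q_2})\qquad\text{in }B_2 .
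\end{equation}

Now use \eqref{Idot} with a time-independent $\chi$ that equals one on $B_1$, vanishes outside $B_2$ and satisfies $\chi_r^2\le C\chi$. The term of $\cR$ that contains $V_t$ is absorbed by $\int r^2\chi V_t^2d\mu$. Hence, by \eqref{sign},
\[
4\beta c_0\int u_+^p\,dx\le-I'+CK\int(v^{q_1}+v^{q_2})\,dx+C\int_{B_2}\big(V^2+r^2|\nabla V|^2\big)d\mu+C\int_{B_2}|x|^2F_\phi\,dx .
\]
The last two terms also bound $|I|$, and $I\le\int_{B_2}r^2|\nabla V|^2d\mu$. Multiply by $\zeta^3$, integrate by parts in time, and use \eqref{cacc}.
\end{proof}

We now iterate this inequality. At each step, the effect of the past values of $u_+$ is moved into the background $\Phi$.

\begin{Proposition}\label{extinct}
Let $\ms(\alpha):=\iint\alpha\varphi_\lambda\,dx\,dt+\int_0^2\!\int u_+^p\,dx\,dt$. There are $\delta_0,\lambda_0>0$ such that, if $\lambda\le\lambda_0$ and $\ms(\alpha)\le\delta_0$, then
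\[
u\le-c_0\quad\text{for }1\le t\le3,\qquad\text{and}\qquad\ms(\alpha)\le\delta_0/2 .
\]
\end{Proposition}

\begin{proof}
The function $f_1(u):=-\min\{u_-,\kappa\}^p$ is bounded, Lipschitz and nondecreasing, and $f(u)=f_1(u)+u_+^p$ for $u\ge-\kappa$. Put $g_*:=\alpha\varphi_\lambda+u_+^p\one_{t>0}$. For $0\le g\le g_*$, let $\Phi[g]$ be the solution for $t\le3$ of
\[
\Phi=\cP\big(f(\bar u)\one_{t\le0}+f_1(\phi)\one_{t>0}+g\big).
\]
Thus $\Phi[0]=\bar U$ and $\Phi[g_*]=U$. The $k$-fold convolution of the trace of $\cG$ is $\sigma^{ks-1}/\Gamma(ks)$ times the heat kernel. Iteration therefore gives
\begin{equation}\label{comp}
0\le\Phi[g_2]-\Phi[g_1]\le C\,\cP(g_2-g_1)\qquad\text{if }g_1\le g_2 .
\end{equation}

By Lemma \ref{radial}, for small $\lambda$ we have $g_*\le C$ on $\{|x|\ge\frac12,\ t\le2\}$. So for $|x|\ge1$, $t\le2$ and any $\sigma_0\le1$, \eqref{comp} gives $u-\bar u\le C\sigma_0^s+C\delta_0\sigma_0^{-N/2}$. If $\delta_0$ is small, we conclude that $u\le0$ there, as required in Lemma \ref{key}.

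For $k\ge0$ define
\[
t_k:=1-2^{-k},\qquad t_k^+:=\tfrac32+2^{-k-1},\qquad\ms_k:=\int_{t_k}^{t_k^+}\!\!\int u_+^p\,dx\,dt,\qquad\Phi_k:=\Phi[g_*\one_{t\le t_k}].
\]
We prove by induction that $\ms_k\le\delta_0L^{-k}$, for a constant $L\ge2^N$ chosen below. This holds for $k=0$. Suppose that it holds up to $k$.

Let $t\ge t_k':=t_k+2^{-k-3}$. Then $t\ge\frac18$, and $t-t_{i+1}\ge2^{-i-4}$ for $i<k$. By \eqref{comp},
\begin{equation}\label{back}
0\le\phi_k-\bar u\le C\delta_0+C\sum_{i<k}2^{iN/2}\ms_i\le C\delta_0\le c_0 ,
\end{equation}
if $\delta_0$ is small. So $-\kappa\le\phi_k\le-c_0$ for $t\ge t_k'$, and $\phi_k$ solves \eqref{eq} with initial time $t_k'$. Its data are the sum of $f(\bar u)\one_{t\le0}$, a function bounded by $\kappa^p$ on $(0,t_k']$, and a function of integral at most $\delta_0$ supported in $\{t\le t_k\}$. Lemma \ref{reg}(b) thus applies with $K'=C2^{kN/2}$. It gives
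\[
|\nabla\phi_k|+|\partial_t\phi_k|\le C2^{k(1+N/2)}\qquad\text{for }t_k+2^{-k-2}\le t\le2 .
\]

Apply Lemma \ref{key} with $\Phi=\Phi_k$ on $[t_k+2^{-k-2},t_k^+]$, with $\zeta=1$ on $[t_{k+1},t_{k+1}^+]$ and $\zeta=0$ at both ends. On this interval, $0\le U-\Phi_k\le C\cP(u_+^p\one_{t_k<t<t_k^+})$ by \eqref{comp}. Lemma \ref{adams} now yields
\[
\ms_{k+1}\le C_1^{k+1}\ms_k^{1+\eps_3},
\]
with $C_1$ independent of $k$, $L$ and $\delta_0$. The induction closes if $L^{\eps_3}\ge C_1$ and $C_1L\,\delta_0^{\eps_3}\le1$.

Let $\Phi_\infty:=\Phi[g_*\one_{t\le1}]$. It coincides with $U$ for $t\le1$. The estimate \eqref{back} holds for it when $1\le t\le3$, so $f_1(\phi_\infty)=f(\phi_\infty)$ there. By uniqueness, $u=\phi_\infty\le-c_0$ for $1\le t\le3$.

Finally, apply Lemma \ref{key} with $\Phi=\bar U$ on $[t',2]$, with $\zeta=1$ for $t\le1$, and let $t'\to0$. By \eqref{comp}, Lemma \ref{adams} and \eqref{init}, we obtain $\ms(\alpha)\le C\delta_0^{1+\eps_3}+C\lambda^2$. This is at most $\delta_0/2$ if $\delta_0$, and then $\lambda_0$, are small enough.
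\end{proof}

\section{The main theorem}\label{s6}

We can now state and prove the result described in the introduction.

\begin{theorem}\label{main}
Let $0<s<1$, $d>2s$ and $p_S=\frac{d+2s}{d-2s}$.
\begin{enumerate}[label=$($\alph*$)$]
\item Let $p=p_S$ and $d<4+2s$. Let $\varphi$ be any bump, let $\lambda>0$ be small enough depending on $\varphi$, and let $u_\alpha$ be the solutions with data \eqref{data}. Then $\alpha^*:=\inf\{\alpha\geq0:T_\alpha\le3\}$ is positive and finite, and $u=u_{\alpha^*}$ blows up at a time $T\le1$. The origin is its only blow-up point, and the blow-up is of type II. Moreover, $(T-t)^\beta u(y\sqrt{T-t},t)\to0$ locally uniformly in $y\ne0$.
\item Let $p=p_S$ and $d>4+2s$. Every solution of \eqref{eq} that blows up at a finite time $T$ satisfies
\[
\kappa\le\liminf_{t\to T}\,(T-t)^\beta\|u(\cdot,t)\|_\infty\le\limsup_{t\to T}\,(T-t)^\beta\|u(\cdot,t)\|_\infty<\infty ,
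\]
and \eqref{profile} holds at each blow-up point. Moreover, $\|u(\cdot,t)\|_{L^{2d/(d-2s)}(\R^d)}\to\infty$ as $t\to T$.
\item Let $p>p_S$. For every bump $\varphi$ there is $\alpha^*>0$ such that the positive solution with data $\alpha^*\varphi$ blows up in finite time at the origin, and \eqref{profile} fails there.
\end{enumerate}
Consequently, for $p\ge p_S$ and $(d,s,p)\ne(5,\frac12,\frac32)$, all solutions that blow up follow the Giga--Kohn description if and only if $p=p_S$ and $d>4+2s$.
\end{theorem}

\begin{proof}
(a) We have $T_0=4$ and $T_A\le1$. By lower semicontinuity, $0<\alpha^*\le A$ and $T:=T_{\alpha^*}\le3$. On compact subsets of $[0,\alpha^*)$ the solutions are uniformly bounded for $t\le3$. The argument for \eqref{comp} then gives $|u_\alpha-u_{\alpha'}|\le C|\alpha-\alpha'|\cP\varphi_\lambda$, with $C$ depending on this bound. So $\ms(\alpha)$ is finite and continuous on $[0,\alpha^*)$, and $\ms(0)=0$.

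By Proposition \ref{extinct}, $\ms(\alpha)$ takes no value in $(\delta_0/2,\delta_0]$. Hence $\ms(\alpha)\le\delta_0/2$ for all $\alpha<\alpha^*$, and $-\kappa\le u_\alpha\le-c_0$ for $1\le t\le3$. If $T>1$, these bounds would pass to $u$ on $[1,T)$, and $u$ would not blow up. Therefore $T\le1$. Lemma \ref{radial} also passes to the limit, so the origin is the only blow-up point, and $\Theta(0)\ge\eps_0$.

Apply Proposition \ref{tangent} to any rescalings $U_j$ of $U$ centered at $(0,T)$, and suppose that $w\ne0$. By continuous dependence, we can choose $\alpha_j<\alpha^*$ such that the corresponding rescalings of $U_{\alpha_j}$ also converge to $\pm U_\flat$. They exist beyond the rescaled time $1$ and obey \eqref{M}, which contradicts Lemma \ref{nocont}. So $w=0$, and this gives the last assertion of (a). Since $\Theta(0)>0$, we must have $m>0$. By Proposition \ref{tangent}(c), the functions $w_j(\cdot,\tau_j)$ are not uniformly bounded, and \eqref{typeI} fails.

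\vs
(b) This follows from Propositions \ref{local} and \ref{global}.

\vs
(c) Let $u_\alpha$ be the solution with data $\alpha\varphi$, and let $T_\alpha$ be its existence time. As in Section \ref{s5}, the functionals are continuous at $t=0$, and $T_A\le1$ for some large $A$. Evaluating at $t=0$, we find for all $\alpha\le A$
\[
\cJ_{(b,\theta)}(\sigma)\le C\min\{\theta^{2\beta},\theta^{-\nu}\}.
\]
Since $\nu>0$, there is $t_1>1$ such that the right-hand side is at most $\eps_0$ for $\theta\ge t_1-1$. By Lemma \ref{epsreg}, $T_\alpha>t_1$ implies $T_\alpha=\infty$. Let $\alpha^*:=\inf\{\alpha:T_\alpha\le t_1\}\in(0,A]$. Then $T:=T_{\alpha^*}\le t_1$, while $u_\alpha$ is global for $\alpha<\alpha^*$. The solution $u_{\alpha^*}$ is positive and radially nonincreasing, so the origin is a blow-up point.

If \eqref{profile} held there, then by Lemma \ref{conv}(a) the rescalings of $U_{\alpha^*}$ at $(0,T)$ would converge to $U_\flat$. Replacing $\alpha^*$ by nearby smaller values, as in part (a), we would again contradict Lemma \ref{nocont}.
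\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{reg}]
Differentiating the kernel shows that $t^{1/2}|\nabla u^0|+t|u^0_t|$ is bounded for any data as in Definition \ref{defsol}. On $\{x_0=0\}$, equation \eqref{duh} reads
\[
u(t)=u^0(t)+\frac1{\Gamma(s)}\int_0^t(t-t')^{s-1}e^{(t-t')\Delta}f(u(t'))\,dt' .
\]
For $y\neq0$ and $\frac12<\lambda<1$, consider the bounded functions
\[
E_1(t):=\frac{\|u(\cdot+y,t)-u(\cdot,t)\|_\infty}{|y|},\qquad E_2(t):=\frac{\|u(\cdot,\lambda t)-u(\cdot,t)\|_\infty}{1-\lambda}.
\]
In the formula for $u(\lambda t)$ we substitute $t'\mapsto\lambda t'$, and we use $\|e^{\lambda\sigma\Delta}-e^{\sigma\Delta}\|_{L^\infty\to L^\infty}\le C(1-\lambda)$. This gives
\[
E_1(t)\le K't^{-1/2}+C\int_0^t(t-t')^{s-1}E_1\,dt',\qquad E_2(t)\le C(1+K')+C\int_0^t(t-t')^{s-1}E_2\,dt',
\]
with $C=C(K)$. The singular Gronwall inequality proves (b). If $\nabla u^0$ is bounded, the factor $t^{-1/2}$ is absent.

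For (a), write $U=\cP g$, where $g$ is the full source in \eqref{duh}. Smoothness and the equation follow from those of $\cG$. Split $g$ into a Lipschitz part supported in $\{t\ge t_1/4\}$ and a part supported in $\{t\le t_1/2\}$. Differentiate the source in the first part and the kernel in the second. This bounds $U_t$ and $\nabla_xU$. Finally,
\[
-\eta_s^{-1}x_0^a\partial_{x_0}U(t)=\int_0^\infty\frac{x_0^{2-2s}e^{-x_0^2/4\sigma}}{4^{1-s}\Gamma(1-s)\,\sigma^{2-s}}\,e^{\sigma\Delta}g(t-\sigma)\,d\sigma .
\]
The weight is a probability density that concentrates at $\sigma=0$ as $x_0\to0$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{liouville}]
We follow the spectral approach of \cite{SWWY} and work in $L^2(\R^d,G\,dy)$. Let $\mathcal O:=-\Delta+\frac12y\cdot\nabla$. Its eigenspace for the eigenvalue $k/2$ is spanned by the Hermite polynomials of degree $k$, and we denote the projection onto it by a subscript $k$. By Mehler's formula, the equation at $t=-1$ reads
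\[
w=\frac1{\Gamma(s)}\int_0^\infty\sigma^{s-1}(1+\sigma)^{-\beta-s-\mathcal O}f(w)\,d\sigma .
\]
Hence
\[
(f(w))_k=\varkappa_kw_k,\qquad\varkappa_k:=\frac{\Gamma(\beta+s+k/2)}{\Gamma(\beta+k/2)} .
\]
Let $D:=y\cdot\nabla=2\mathcal O+2\Delta$. Its adjoint satisfies $D+D^*=\frac12|y|^2-d$. Since $f(w)Dw=DF(w)$, an integration by parts gives $\langle f(w),pDw-D^*w\rangle=0$. Both factors lie in $L^2(G\,dy)$ by the growth assumption.

Put $\pi_k:=\langle w_k,\Delta w_{k+2}\rangle$ and $c_k^2:=k\varkappa_k\|w_k\|^2$. Parseval's identity shows that, as $J\to\infty$,
\begin{equation}\label{herm}
(p-1)\sum_{k\le J}c_k^2+2\sum_{k\le J-2}(p\varkappa_k-\varkappa_{k+2})\pi_k+2p(\varkappa_{J-1}\pi_{J-1}+\varkappa_J\pi_J)\to0 .
\end{equation}
Here $p\varkappa_k-\varkappa_{k+2}=(p-1)k\varkappa_k/(k+2\beta)$. The relations $[\partial_i,\partial_j^*]=\frac12\delta_{ij}$ give
\[
0\le\sum_{i<j}\|(y_i\partial_j-y_j\partial_i)w_k\|^2=k(k+d-2)\|w_k\|^2-4\|\Delta w_k\|^2 .
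\]
Consequently
\[
\frac{2k\varkappa_k}{k+2\beta}|\pi_k|\le\vartheta_kc_kc_{k+2},\qquad\vartheta_k^2:=\frac{k(k+d)}{(k+2\beta)(k+2\beta+2s)}<1,
\]
where we used $4\beta+2s=d$. Inserting this in \eqref{herm}, we get
\[
\sum_{k\le J}\frac{1-\vartheta_k}2\,c_k^2\le C\sum_{|k-J|\le2}c_k^2+o(1).
\]
Since $\sum_{k\ge1}c_k^2/k\le\langle f(w),w\rangle<\infty$, the right-hand side tends to zero along a sequence of values of $J$. So $w_k=0$ for $k\ge1$, and $w$ is a constant with $f(w)=\varkappa_0w=\kappa^{p-1}w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
The claim is equivalent to $(4\pi)^s\kappa^{p-1}<S$, where $\kappa^{p-1}=\Gamma(\frac d4+\frac s2)/\Gamma(\frac d4-\frac s2)$. By the duplication formula, it becomes
\[
\Big(\frac{\Gamma(d)}{\Gamma(d/2)}\Big)^{2s/d}<4^s\,\frac{\Gamma(\frac d4+\frac12+\frac s2)}{\Gamma(\frac d4+\frac12-\frac s2)} .
\]
The left-hand side is less than $d^s$, because $(\log\Gamma)'(y)<\log y$. The function $(\log\Gamma)'$ is concave. So its mean over the interval of length $s$ centered at $\frac d4+\frac12$ is at least its mean over $[\frac d4,\frac d4+1]$, which is $\log\frac d4$. Hence the right-hand side is at least $d^s$.
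\end{proof}

\end{document}
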